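\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\DD}{\mathbf{D}_\zeta}
\newcommand{\BB}{\mathcal{B}_\zeta}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Connections and deformed preprojective algebras]{Connections and deformed preprojective algebras via projective resolutions}
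\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawley-Boevey proved that the sheaves with connection on a weighted projective line which are
perpendicular to a nonzero rigid vector bundle form the module category of a deformed preprojective algebra.
We give a short proof, in which Serre duality turns a connection into a linear form and the
preprojective relations are read off from the standard resolution of a quiver representation.
The original hypothesis on projective-injective modules is not needed.
\end{abstract}
\maketitle

\section{Introduction}
Let $D=(a_1,\dots,a_k)$ be distinct points of the complex projective line $X=\PP^1$, let
$w_1,\dots,w_k$ be positive integers, and let $\XX$ be the resulting weighted projective line
of Geigle and Lenzing \cite{GL}. By work of Lenzing \cite{L}, a vector bundle on $\XX$ amounts to a
parabolic bundle: a vector bundle $E$ on $X$ with a flag
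\[
E_{a_i}=E_{i0}\supseteq E_{i1}\supseteq\dots\supseteq E_{i,w_i}=0
\]
in each marked fibre. Fix scalars $\zeta_{is}$ for $1\le i\le k$ and $1\le s\le w_i$.
Following \cite[\S7]{CBipb}, a \emph{$\zeta$-connection} on a parabolic bundle is a logarithmic connection
$\nabla:E\to E\otimes\Omega^1_X(\log D)$ such that each $\Res_{a_i}\nabla-\zeta_{is}$ sends $E_{i,s-1}$ into $E_{is}$.

Crawley-Boevey \cite{CBcw} extended this notion to all coherent sheaves on $\XX$, and studied it on the category
\[
\F^\perp=\{\E\in\Coh\XX\mid \Hom(\F,\E)=\Ext^1(\F,\E)=0\},
\]
where $\F$ is a nonzero vector bundle with $\Ext^1(\F,\F)=0$. According to H\"ubner and Lenzing \cite{HL},
this is the module category of a finite-dimensional hereditary algebra $A$. The main result of \cite{CBcw},
Theorem~5.1 there, says that if $A$ has no nonzero projective-injective module, then the objects of $\F^\perp$
with a $\zeta$-connection form the module category of a deformed preprojective algebra $\Pi^\lambda(A)$.
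It is used in the solution of the Deligne-Simpson problem by Crawley-Boevey and Hubery \cite{CBHu}.
They report that the results of \cite{CBcw} are clarified and improved in Hubery's 2023 Habilitation thesis;
see also the lectures \cite{Hu}. We have not been able to compare our argument with Hubery's work,
and there may be some overlap.

The proof in \cite{CBcw} transports the sequence defining connections to $A$-modules by a left adjoint,
identifies one of its terms with the inverse Auslander-Reiten translate, represents all three terms by
bimodules, and compares the result with a presentation of $H^1(A,A\otimes A)$.
The adjoint is only right exact, and the hypothesis on $A$ is there to restore exactness.

We use none of these steps. Given a projective resolution $0\to P_1\to P_0\to M\to0$ in $\F^\perp$,
a single diagram shows that a connection on $M$ is a linear form on $\Hom(P_1,P_0)$ satisfying two equations.
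For the standard resolution of a quiver representation, the first equation says that the form is given by
linear maps along the reversed arrows, and the second is the deformed preprojective relation.
This needs no hypothesis on $A$, and gives a formula for $\lambda$.

The argument is in Section~\ref{s:main}. So as not to rely on any result of \cite{CBcw}, we first
recall the definitions in Sections \ref{s:sheaves} and~\ref{s:conn}, with the necessary verifications,
and give a brief proof of the theorem of H\"ubner and Lenzing in Section~\ref{s:perp}.
We write $\Mod(A)$ for the category of finite-dimensional left $A$-modules and $V^*$ for the dual of a
vector space $V$. Equivalences are $\C$-linear.

\section{Sheaves on weighted projective lines}
\label{s:sheaves}
We describe $\Coh\XX$ by Lenzing's cycles \cite[\S4]{L}, patched as in \cite[\S2]{CBcw}.
Extra points with $w_i=1$ and $\zeta_{i1}=0$ change nothing, so suppose $k\ge2$.
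Let $x_i$ be a coordinate on $\PP^1$ with its zero at $a_i$ and its pole at another point of $D$.
Write $R$ and $R_i$ for the coordinate rings of $X\setminus D$ and $(X\setminus D)\cup\{a_i\}$,
so that $R=R_i[x_i^{-1}]$, and write $\Omega$ for the module of differentials of $R$.

A coherent sheaf $\E$ on $\XX$ consists of a finitely generated $R$-module $E^\circ$ and, for each~$i$,
\begin{itemize}
\item finitely generated $R_i$-modules $E^i_s$ ($s\in\Z/w_i\Z$) and homomorphisms
$\phi:E^i_s\to E^i_{s-1}$ with $\phi^{w_i}=x_i$, and
\item an $R_i$-linear patching map $\gamma_i:E^i_0\to E^\circ$ which becomes an isomorphism when $x_i$ is inverted.
\end{itemize}
Morphisms and exact sequences are defined componentwise. The sheaf is a vector bundle if all $E^i_s$ are torsion-free.
In that case $\phi$ and $\gamma_i$ are injective, the $E^i_0$ patch to a bundle $E$ on $X$, and the flags are
$E_{is}=\phi^sE^i_s/x_iE^i_0$ for $0\le s\le w_i$.

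We denote by $\tau$ the autoequivalence $\E\mapsto\E(\vec\omega)$. Thus $\tau\E$ has components
$E^\circ\otimes_R\Omega$ and $(\tau\E)^i_s=E^i_{s+1}$, the same maps $\phi$, and patching maps
$f\mapsto\gamma_i(\phi f)\otimes dx_i/x_i$.

We need the following basic facts from \cite[\S\S2,4]{GL}.
\begin{itemize}
\item[(S)] The category $\Coh\XX$ is abelian, with finite-dimensional $\Hom$ and $\Ext^1$ spaces.
It is hereditary, so $\Ext^1$ is right exact in each variable, and it satisfies Serre duality:
$\Ext^1(\E,\tau\E')\cong\Hom(\E',\E)^*$, naturally in $\E$ and $\E'$.
\item[(T)] Any nonzero vector bundle contains a line bundle $\bL$. The line bundles $\bL(-\vec x)$ with
$0\le\vec x\le\vec c$ embed in $\bL$, and their direct sum $\T$, being a twist of the canonical tilting bundle,
has $\T^\perp=0$.
\end{itemize}

\section{Connections on coherent sheaves}
\label{s:conn}
The following version of the sequences of Atiyah \cite{Atiyah} and Mihai \cite{Mihai} is due to
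Crawley-Boevey \cite[\S3]{CBcw}. The construction is his, written in the coordinates above.

\begin{pro}[Crawley-Boevey]
There is a functorial exact sequence
\[
\BB(\E):\quad 0\to\tau\E\to\DD(\E)\to\E\to0\qquad(\E\in\Coh\XX)
\]
such that, for a vector bundle $\E$, to give a section of $\BB(\E)$ is to give a $\zeta$-connection on the
associated parabolic bundle.
\end{pro}

\begin{proof}
Let $D^\circ=E^\circ\oplus(E^\circ\otimes_R\Omega)$, with $r\in R$ acting by $r(e,u)=(re,ru+e\otimes dr)$.
Now fix $i$, drop it from the notation, and write $r'=dr/dx$ for $r\in R_i$.
Put $\zeta_{w+1}=\zeta_1+1$ and $c_s=\zeta_{s+1}-\zeta_s$ for $1\le s\le w$, so that $\sum_s c_s=1$.\footnote{In
the arXiv text of \cite{CBcw} the index of $\zeta$ is simply reduced modulo $w$. The summand $1$ is needed
for the identity $\psi^w=x$ below. Section~\ref{s:main} applies to any functorial extension of $\E$ by $\tau\E$,
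so it does not depend on such details.}
Let $D_s=E_s\oplus E_{s+1}$. Define the action of $R_i$, the maps $\psi:D_s\to D_{s-1}$ and the
patching map $\delta:D_0\to D^\circ$ by
\begin{align*}
r(e,f)&=(re,\ rf+r'\phi^{w-1}e),\\
\psi(e,f)&=(\phi e,\ \phi f+c_se),\\
\delta(e,f)&=(\gamma e,\ \gamma(\phi f+\zeta_1e)\otimes dx/x).
\end{align*}
Substituting, and using $\phi^w=x$, one finds that $\psi$ and $\delta$ are $R_i$-linear and that
$\psi^w(e,f)=(xe,xf+\sum_sc_s\phi^{w-1}e)=x(e,f)$. The second summands form $\tau\E$, with quotient $\E$;
in particular $\delta$ becomes an isomorphism when $x$ is inverted. This defines $\BB(\E)$, functorially in $\E$.

Let $\E$ be a vector bundle, and regard $\gamma$ as an inclusion. A section of $\BB(\E)$ has components
$e\mapsto(e,\nabla e)$ on $E^\circ$ and $e\mapsto(e,\nabla_se)$ on $E_s$. Here $\nabla$ is a connection on
$E^\circ$, say $\nabla e=Ne\otimes dx/x$, and the conditions on the linear maps $\nabla_s:E_s\to E_{s+1}$ are
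\begin{equation}
\label{e:section}
\nabla_s(re)=r\nabla_se+r'\phi^{w-1}e,\qquad \nabla_{s-1}\phi=\phi\nabla_s+c_s,\qquad N|_{E_0}=\phi\nabla_0+\zeta_1.
\end{equation}
By induction these give
\begin{equation}
\label{e:residue}
(N-\zeta_{s+1})\phi^s=\phi^{s+1}\nabla_s\quad\text{on $E_s$}\qquad(0\le s<w).
\end{equation}
Thus $N$ preserves $E_0$, and as it induces the residue on $E_0/xE_0$, we see that $\nabla$ is a $\zeta$-connection.
Conversely, for a $\zeta$-connection the left side of \eqref{e:residue} has image in $\phi^{s+1}E_{s+1}$,
so \eqref{e:residue} has unique solutions $\nabla_s$. Since $Nx=x(N+1)$, the equation then holds for $s=w$ too,
and \eqref{e:section} follows on cancelling powers of $\phi$.
\end{proof}

As in \cite{CBcw}, a \emph{$\zeta$-connection} on an arbitrary coherent sheaf $\E$ means a section $\sigma$ of $\BB(\E)$.
A morphism $(\E,\sigma)\to(\E',\sigma')$ is a map $f:\E\to\E'$ with $\DD(f)\sigma=\sigma'f$.

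\section{Perpendicular categories}
\label{s:perp}
From now on $\F$ is a nonzero vector bundle with $\Ext^1(\F,\F)=0$.
The proof of the next theorem recorded in \cite[\S4]{CBcw} uses slope estimates and modules for the canonical algebra.
Both can be avoided by embedding a tilting bundle in a sum of copies of $\F$.
The passage from $\T$ to $\bP$ below is the usual one, as in \cite[\S3]{GLperp}.

\begin{thm}[H\"ubner and Lenzing]
\label{t:hl}
The subcategory $\F^\perp$ is closed under kernels, cokernels and extensions, and it is equivalent to $\Mod(A)$
for a finite-dimensional hereditary algebra $A$.
\end{thm}

\begin{proof}
The image of a map in $\F^\perp$ lies in $\F^\perp$, because $\Hom(\F,-)$ is left exact and $\Ext^1(\F,-)$ is
right exact. The closure properties then follow from the long exact sequence.

By (T) there is a bundle $\T\subseteq\F^n$ with $\T^\perp=0$. Since $\Ext^1(\T,-)$ is a quotient of
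$\Ext^1(\F^n,-)$, it vanishes on $\F^\perp$. Hence on $\F^\perp$ the functor $\Hom(\T,-)$ is exact and kills no nonzero object.

A basis of $\Ext^1(\F,\T)$ gives an extension $0\to\T\to\T'\to\F^m\to0$ with $\Ext^1(\F,\T')=0$.
Let $\bI$ be the image of the evaluation map $\F\otimes\Hom(\F,\T')\to\T'$, and let $\bP=\T'/\bI$.
Then $\Hom(\F,\bI)=\Hom(\F,\T')$ and $\Ext^1(\F,\bI)=0$, so $\bP\in\F^\perp$. For $\E\in\F^\perp$ we have
\[
\Hom(\bP,\E)\cong\Hom(\T',\E)\cong\Hom(\T,\E).
\]
Thus $\bP$ is a projective generator of $\F^\perp$, which is therefore equivalent to $\Mod(A)$ for
$A=\End(\bP)^{\mathrm{op}}$. This algebra is hereditary because $\Ext^1$ is right exact.
\end{proof}

\section{Deformed preprojective algebras}
\label{s:main}
By Serre duality we regard the class of an extension $0\to\tau\E_1\to\G\to\E_0\to0$ as a linear form $y$ on
$\Hom(\E_1,\E_0)$. Take a second extension $0\to\tau\E_1'\to\G'\to\E_0'\to0$, with class $y'$, and maps
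$f_j:\E_j\to\E'_j$ ($j=0,1$). A morphism of extensions with ends $\tau f_1$ and $f_0$ exists if and only if
the pushout of $y$ along $\tau f_1$ equals the pullback of $y'$ along $f_0$, that is,
\begin{equation}
\label{e:exist}
y(gf_1)=y'(f_0g)\qquad\text{for all }g:\E_1'\to\E_0.
\end{equation}
If $\E_0$ and $\E_1'$ are projective objects of $\F^\perp$, then such a morphism is \emph{unique}, for two of them
differ by an element of
\begin{equation}
\label{e:unique}
\Hom(\E_0,\tau\E_1')\cong\Ext^1(\E_1',\E_0)^*=0.
\end{equation}

For each $\E$, the class of $\BB(\E)$ is a linear form on $\End(\E)$, which we denote by $\beta$.
By functoriality and \eqref{e:exist} it is a trace:
\[
\beta(gf)=\beta(fg)\qquad(f:\E\to\E',\ g:\E'\to\E).
\]

\begin{lem}
\label{l:forms}
Let $0\to P_1\xrightarrow{\partial}P_0\to M\to0$ be a projective resolution in $\F^\perp$.
The $\zeta$-connections $\sigma$ on $M$ correspond bijectively to the linear forms $y$ on $\Hom(P_1,P_0)$ such that
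\begin{itemize}
\item[(a)] $y(\partial g)=\beta(g)$ for all $g\in\End(P_1)$, and
\item[(b)] $y(g\partial)=\beta(g)$ for all $g\in\End(P_0)$.
\end{itemize}
Given a second set of such data, marked with primes, and a map $f:M\to M'$ lifting to a map of resolutions
$(f_1,f_0)$, we have $\DD(f)\sigma=\sigma'f$ if and only if $y(gf_1)=y'(f_0g)$ for all $g:P_1'\to P_0$.
\end{lem}

\begin{proof}
The functor $\DD$ is exact, being an extension of exact functors, so $\DD(M)=\DD(P_0)/\DD(P_1)$.
To give a section $\sigma$ is to give its image, a subsheaf $\G/\DD(P_1)$ which maps isomorphically to $M=P_0/P_1$.
By the snake lemma, this condition says that $\G\to P_0$ is onto with kernel $\tau P_1$.
So $\sigma$ gives a commutative diagram with exact rows
\[
\begin{CD}
0 @>>> \tau P_1 @>>> \DD(P_1) @>>> P_1 @>>> 0\\
@. @| @VVV @VV\partial V\\
0 @>>> \tau P_1 @>>> \G @>>> P_0 @>>> 0\\
@. @V\tau\partial VV @VVV @|\\
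0 @>>> \tau P_0 @>>> \DD(P_0) @>>> P_0 @>>> 0.
\end{CD}
\]
Let $y$ be the class of the middle row. It satisfies (a) and (b) by \eqref{e:exist}.

Conversely, if $y$ satisfies (a) and (b), then by \eqref{e:exist} an extension with class $y$ fits in such a diagram.
The map $\G\to\DD(P_0)$ is injective because $\tau\partial$ is, and the composite of the middle column is
$\DD(\partial)$ by \eqref{e:unique}. Hence $y$ comes from a section.

Next, $\DD(f)\sigma=\sigma'f$ holds if and only if $\DD(f)$ sends the image of $\sigma$ into that of $\sigma'$,
that is, $\DD(f_0)$ sends $\G$ into $\G'$. If it does, it restricts to a morphism of extensions $\G\to\G'$
with ends $\tau f_1$ and $f_0$. Conversely, any such morphism is a restriction of $\DD(f_0)$, since
\[
\G\to\G'\to\DD(P_0')\qquad\text{and}\qquad\G\to\DD(P_0)\xrightarrow{\DD(f_0)}\DD(P_0')
\]
have the same ends, and so agree by \eqref{e:unique}. The last assertion of the lemma now follows from \eqref{e:exist}.
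Applied to identity maps, it shows that $y$ determines $\sigma$.
\end{proof}

Let $Q$ be a finite quiver, with arrows $a:ta\to ha$, and let $\lambda=(\lambda_v)$ be scalars indexed by its vertices.
A module for the deformed preprojective algebra $\Pi^\lambda(Q)$ of Crawley-Boevey and Holland \cite{CBH} is a
representation $M$ of $Q$ together with linear maps $M_{a^*}:M_{ha}\to M_{ta}$ such that, at each vertex $v$,
\begin{equation}
\label{e:relation}
\sum_{ha=v}M_aM_{a^*}-\sum_{ta=v}M_{a^*}M_a=\lambda_v1.
\end{equation}
In \cite{CBconze} an algebra $\Pi^\lambda(A)$ is defined for any algebra $A$ and $\lambda\in\C\otimes_\Z K_0(A)$.
It is shown there that $\Pi^\lambda(\C Q)\cong\Pi^\lambda(Q)$, and that Morita equivalent algebras, with corresponding
parameters, have Morita equivalent algebras $\Pi^\lambda$. We use these two facts only to pass from $A$ to a quiver.
The use of the trace pairing below to produce the maps $M_{a^*}$ is familiar from \cite[\S3]{CBmm};
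see also \cite{Ringel} for $\lambda=0$.

\begin{thm}
Suppose that $\F$ is a nonzero vector bundle on $\XX$ with $\Ext^1(\F,\F)=0$, and that $A$ is any finite-dimensional
hereditary algebra with $\F^\perp\simeq\Mod(A)$. For every $\zeta$ there is $\lambda\in\C\otimes_\Z K_0(A)$ such that
the pairs $(\E,\sigma)$, with $\E\in\F^\perp$ and $\sigma$ a $\zeta$-connection on $\E$, form a category
equivalent to $\Mod(\Pi^\lambda(A))$.
\end{thm}

\begin{proof}
By Morita equivalence we may take $A=\C Q$, with $Q$ having no oriented cycles, and we identify $\F^\perp$
with the category of representations of $Q$. Let $P(v)$ be the projective representation spanned by the paths
starting at $v$, and put
\[
\lambda_v=\beta(1_{P(v)})-\sum_{ta=v}\beta(1_{P(ha)}).
\]
We apply Lemma~\ref{l:forms} to the standard resolution $0\to P_1(M)\xrightarrow{\partial}P_0(M)\to M\to0$, where
\begin{gather*}
P_1(M)=\bigoplus_aP(ha)\otimes M_{ta},\qquad P_0(M)=\bigoplus_vP(v)\otimes M_v,\\
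\partial(p\otimes m)=pa\otimes m-p\otimes M_am\qquad(p\in P(ha),\ m\in M_{ta}).
\end{gather*}

Let $M'$ be another representation. Tensoring with identity maps, any family of linear maps $\theta_v:M'_v\to M_v$
gives homomorphisms $\theta_j:P_j(M')\to P_j(M)$ for $j=0,1$, and any family $\xi_a:M'_{ta}\to M_{ha}$ gives a
homomorphism $\hat\xi:P_1(M')\to P_0(M)$. Since $\Hom(P(v),M)=M_v$, each map $P_0(M')\to M$ has exactly one lift of the
form $\theta_0$, and each map $P_1(M')\to M$ has exactly one lift of the form $\hat\xi$. Therefore
\begin{align}
\Hom(P_0(M'),P_0(M))&=\{\theta_0\}\oplus\partial\Hom(P_0(M'),P_1(M)),\label{e:zero}\\
\Hom(P_1(M'),P_0(M))&=\{\hat\xi\}\oplus\partial\Hom(P_1(M'),P_1(M)).\label{e:one}
\end{align}

First take $M'=M$. As $\partial$ is injective, condition (a) simply prescribes $y$ on the second summand of \eqref{e:one}.
So the forms satisfying (a) correspond bijectively to families of linear maps $M_{a^*}:M_{ha}\to M_{ta}$, by the rule
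\[
y(\hat\xi)=-\sum_a\tr(M_{a^*}\xi_a).
\]
For such a form, condition (b) is automatic on the second summand of \eqref{e:zero}, because
$y(\partial g\partial)=\beta(g\partial)=\beta(\partial g)$. For the first summand, the formula for $\partial$ gives
\[
\theta_0\partial=\partial\theta_1+\hat\xi,\qquad\text{where }\xi_a=M_a\theta_{ta}-\theta_{ha}M_a,
\]
so (b) reads $y(\hat\xi)=\beta(\theta_0)-\beta(\theta_1)$. Since $\beta$ is a trace, its value on an endomorphism
of a direct sum is the sum of its values on the diagonal entries. Hence this equation is
\[
\sum_a\bigl(\tr(M_aM_{a^*}\theta_{ha})-\tr(M_{a^*}M_a\theta_{ta})\bigr)=\sum_v\lambda_v\tr(\theta_v),
\]
and it holds for all $\theta$ if and only if \eqref{e:relation} holds at every vertex.
Thus the $\zeta$-connections on $M$ correspond bijectively to the ways of extending $M$ to a $\Pi^\lambda(Q)$-module.

Finally let $M$ and $M'$ have $\zeta$-connections with forms $y$ and $y'$, and let $f:M\to M'$ be a homomorphism
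of representations of $Q$. It lifts to $(f_1,f_0)$, so it respects the connections if and only if
$y(gf_1)=y'(f_0g)$ for all $g$ in \eqref{e:one}. This is automatic for $g=\partial u$, since
\[
y(\partial uf_1)=\beta(uf_1)=\beta(f_1u)=y'(\partial'f_1u)=y'(f_0\partial u).
\]
For $g=\hat\xi$ it says that $\sum_a\tr(f_{ta}M_{a^*}\xi_a)=\sum_a\tr(M'_{a^*}f_{ha}\xi_a)$.
This holds for all $\xi$ if and only if $f_{ta}M_{a^*}=M'_{a^*}f_{ha}$ for every arrow $a$, that is,
if and only if $f$ is a homomorphism of $\Pi^\lambda(Q)$-modules.
\end{proof}

\end{document}
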